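\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\val}{\mathrm{val}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Bit Complexity of the Median in the Message Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each node of an $n$-node network holds an $O(\log n)$-bit number, and the nodes want to find the median while sending few bits over every link. The sum and the maximum take $\Theta(\log n)$ bits per link, and so does the median when there are only two parties. For general networks, however, the randomized complexity of the median was only known to lie between $\Omega(\log n)$ and $O(\log^2 n)$.

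We show that it is $\Theta(\log n\log\log n)$. Our main result is the lower bound, which holds for protocols with shared randomness and any number of rounds. More generally, the complexity on networks of diameter at most $D$ is $\Theta(\log n\log\log D)$ for every $D$ between $2^{(\log\log n)^2}$ and $n$. On paths and rings, the total communication is $\Theta(n\log n\log\log n)$. No single cut of the network can prove such a bound. Instead, we show that the entropy of the traffic grows by $\Omega(\log n)$ at each of $\Omega(\log\log D)$ length scales.
\end{abstract}

\section{Introduction}

Aggregating data that is spread over a network is a basic task in distributed computing. In sensor networks and similar systems, its cost is dominated by the number of bits transmitted \cite{MFHH02}. Statistics such as the sum and the maximum can be merged along a spanning tree with one short message per link. The median is the standard example of a statistic that cannot be merged in this way, and the cost of computing it has been studied since the early 1980s \cite{Rod82,Fre83}.

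Formally, we are given a connected graph with $n$ nodes and diameter $D$. Every node holds one \emph{item} from $\{0,\dots,U-1\}$, where $n\le U\le n^{O(1)}$. The nodes exchange messages over the links, and must output the $\lceil n/2\rceil$-th smallest item. We measure the \emph{max-communication}, which is the number of bits on the busiest link, and the \emph{total communication}.

A binary search over the values finds the median using $O(\log n)$ exact counts, and hence $O(\log^2 n)$ bits per link \cite{PS07}. To our knowledge, no better bound has been published for general networks, even with randomization. The only lower bound has been the $\Omega(\log n)$ bits needed to deliver the answer. For two parties, the same gap was closed long ago in favor of $\Theta(\log n)$ \cite[Example 1.7]{KN97}. This leaves open whether, in a network, the median costs any more bits than the sum.

In this work, we show that it does, and we determine by how much. Neither of the previous bounds is tight.

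\paragraph{Cuts and Certificates}
The usual way to bound the traffic in a network is to cut it in two and apply a two-party lower bound. The two-party protocol shows that this cannot give more than $O(\log n)$ for the median. Nor can an argument about certificates, since two exact counts verify a proposed median with $O(\log n)$ bits per link. A stronger bound has to use many cuts at once, together with the order in which the protocol learns things.

\paragraph{Approximate Counting}
An approximate count of non-negative data needs far fewer than $\log n$ bits \cite{Mor78}. Jayaram and Woodruff \cite{JW19} showed that partial sums can be rounded at every node of a shortest path tree, so that a message needs only $O(\log D+\log\log n)$ bits. It is natural to use such counts inside the binary search. The difficulty is that an error which is harmless in one step is far too large a few steps later, so old counts have to be refined repeatedly. The extra factor of $\log\log D$ is the cost of this refinement.

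\subsection{Our Contributions}

Our results are summarized in Figure~\ref{fig:results}. We begin with the main one.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Measure & Prior bound & This work\\
\hline
Max-communication, lower bound & $\Omega(\log n)$ & $\Omega(\log n\log\log D)$\\
Max-communication, upper bound & $O(\log^2 n)$ \cite{PS07} & $O(\log n\log\log D)$\\
Total communication, paths and rings & $\Omega(n\log n)$, $O(n\log^2 n)$ & $\Theta(n\log n\log\log n)$\\
\hline
\end{tabular}
\caption{Randomized communication, in bits, for the exact median. The first two rows are for the worst network of diameter at most $D$, where $2^{(\log\log n)^2}\le D\le n$.}\label{fig:results}
\end{figure}

\medskip\noindent\textbf{Theorem \ref{thm:lower}} \textit{For $2^{(\log\log n)^2}\le D\le n$, there is an $n$-node tree of diameter at most $D$ on which every protocol for the median has max-communication $\Omega(\log n\log\log D)$. On the $n$-node path and ring, every protocol has total communication $\Omega(n\log n\log\log n)$.}
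\medskip

In our hard instance, the players stand on a line, and the digits of the median form a root-to-leaf path in a tree of values. Every player perturbs its counts by an independent random number at each vertex of this tree. The next digits cannot be found until the perturbations on the current path have been summed, and the players do not know which perturbations to send until they know the path.

Consider the moment at which a new digit becomes known. We show that a typical short interval of the line has already revealed its count to much higher precision than that digit requires, because independent errors would otherwise add up. At the same moment, the perturbations further down the path are still almost uniform. We then compare an interval containing a $1/K$ fraction of the players with its two end pieces, each containing a $1/K^{12}$ fraction. The end pieces have revealed too much to mask the fresh perturbations between them. This forces $\Omega(\log n)$ additional bits of entropy at the ends of the long interval, and the gains from $\Omega(\log\log D)$ values of $K$ add up.

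Next, we give a matching protocol.

\medskip\noindent\textbf{Theorem \ref{thm:upper}} \textit{On every network of diameter $D$, there is a protocol which finds the median with probability $1-o(1)$ and sends $O(\log n\cdot\log(\log D+\log\log n))$ bits over each link.}
\medskip

The protocol uses private randomness only, and makes $O(\log n)$ sweeps of a spanning tree. It refines recent counts by sampling, on a dyadic schedule. Older counts are merged into one rounded sum, for which each node remembers its own rounding error. For $D<2^{(\log\log n)^2}$ we do not determine the complexity: there, Theorem~\ref{thm:upper} is within a factor $O(\log\log\log n)$ of the trivial lower bound.

\subsection{Other Related Work}

Kuhn, Locher, and Wattenhofer \cite{KLW07} showed that selection takes $\Theta(D\log_D n)$ rounds for \emph{generic} algorithms, which treat items as indivisible. Their lower bound concerns time, and does not apply to protocols that operate on the bits of the items. Selection has also been studied in the gossip model \cite{HMS18} and the broadcast model \cite{CD20}. Approximate medians are much cheaper \cite{GK04,SBAS04,PS07}. Recursive hard instances for the median are known for two parties with few rounds; see \cite{BLP15}.

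Lower bounds that depend on the topology go back to Tiwari \cite{Tiw87}; see also \cite{CRR14}. The work closest to our proof is on the coin problem \cite{BGW20,BGL24}, where a variance argument at every length scale shows that computing the majority of a stream in $k$ passes takes $\Omega((\log n)/k)$ bits. Lemma~\ref{lem:margin} and our use of many scales are in that spirit. However, our players remember everything, may interact without limit, and must pay $\Omega(\log n)$ bits for each scale. Slicing time differently at each scale is reminiscent of the information transfer method \cite{PD06}.

\subsection{Road Map}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:upper} gives the protocol. Section~\ref{sec:lower} proves the lower bound, and can be read independently of Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

The nodes know the graph, have unbounded computational power, and may use a shared random string. Communication is asynchronous, so silence carries no information. A node sends messages, which are non-empty bit strings, when it starts and when it receives a message. A scheduler, which sees the messages sent so far, chooses the order of delivery, preserving the order on each link.

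For every input and scheduler, a protocol must terminate, and all nodes must output the median with probability at least $2/3$. Requiring only one node to output would change the cost by $O(\log n)$ bits per link. Our upper bound is on the worst-case number of bits, and our lower bounds hold even for the expected number.

Logarithms are base $2$, and $n$ is sufficiently large. We write $\Ent$ for entropy and $\Inf$ for mutual information. A random string of expected length $\ell$ over a fixed alphabet has entropy $O(\ell+1)$. For a real random variable $\xi$, let $\mathcal Q(\xi;\lambda)=\sup_y\Pr[y\le\xi\le y+\lambda]$. We will need the Kolmogorov--Rogozin inequality.

\begin{proposition}[\cite{Rog61}]\label{prop:KR}
There is a constant $C$ such that for independent $\xi_1,\dots,\xi_q$ and $0<\lambda\le\lambda'$,
\[\mathcal Q\Big(\sum_i\xi_i;\lambda'\Big)\le\frac{C\lambda'}{\lambda}\Big(\sum_i\big(1-\mathcal Q(\xi_i;\lambda)\big)\Big)^{-1/2}.\]
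\end{proposition}

\section{Message Passing Median Selection}\label{sec:upper}

Fix a rooted shortest path tree of the network. Its depth is at most $D$, and all communication in this section uses its links.

\subsection{Sampling and Rounding of Counts}

We use two ways of summing up the tree. The first is standard; a doubly logarithmic dependence on $\delta$ is also known for approximate counters \cite{NY22}.

\begin{lemma}\label{lem:count}
Suppose that $N$ nodes are marked. For an integer cap $A\ge1$ and $\eps,\delta\in(0,1/4)$, the root can compute $\tilde N$ with $|\tilde N-\min(N,A)|\le\eps A$ with probability $1-\delta$, using $O(\log(1/\eps)+\log\log(1/\delta))$ bits per link.
\end{lemma}
\begin{proof}
Let $s=\lceil3\eps^{-2}\ln(2/\delta)\rceil$. If $A\le s$, count exactly, capping partial sums at $A$. Otherwise, each marked node rounds its contribution to $A/s$ with probability $s/A$, and to $0$ with the remaining probability. The nodes add these in units of $A/s$, capping partial sums at $s$ units. Then $\tilde N=(A/s)\min(X,s)$, where $X$ is binomial with mean $Ns/A$. If $N\le A$, a Chernoff bound gives $\Pr[|X-\E X|>\eps s]\le2e^{-\eps^2s/3}\le\delta$. If $N>A$, apply the same bound to $A$ of the marked nodes.
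\end{proof}

The second is a variant of the recursive rounding of \cite{JW19}. We truncate, and we let each node keep its rounding error for later, as in error feedback \cite{SFD14}.

\begin{lemma}\label{lem:round}
Suppose that each node $v$ holds an integer $y_v$, and that $\sum_v|y_v|\le2n$. Using $O(b+\log\log n)$ bits per link, the root can obtain an integer $Y$, and each node an integer $\rho_v$, such that
\[\sum_vy_v=Y+\sum_v\rho_v\qquad\text{and}\qquad\sum_v|\rho_v|\le2^{1-b}D\sum_v|y_v|.\]
\end{lemma}
\begin{proof}
Node $v$ adds $y_v$ to the numbers received from its children, and calls the result $x_v$. The root sets $Y=x_v$ and $\rho_v=0$. Any other node truncates $x_v$ toward zero to its $b$ leading binary digits, sends the result in floating point form, and keeps the difference as $\rho_v$. The identity follows by telescoping. We have $|\rho_v|\le2^{1-b}|x_v|$, and $|x_v|$ is at most the sum of $|y_u|$ over the subtree of $v$. Each $u$ lies in the subtrees of at most $D$ non-root nodes.
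\end{proof}

\subsection{The Selection Protocol}

Assume that $U$ is a power of two, and let
\[f(x)=\#\{\text{items smaller than }x\}-\lceil n/2\rceil+\tfrac12 .\]
The median is the largest $x$ with $f(x)<0$, and $|f(x)|\ge1/2$ for all $x$. The items \emph{between} $x$ and $x'$ are those smaller than exactly one of them, so there are $|f(x)-f(x')|$ such items.

As in the two-party protocol described in \cite{CD20}, each step halves either a range of values or a range of ranks. Let $\Delta_0$ be the least power of two that is at least $n$, and let $\Delta_j=2^{-j}\Delta_0$. The protocol finds values $a_0,a_1,\dots$ with $|f(a_j)|\le\Delta_j$, and the root keeps an estimate $g_j$ of $f(a_j)$.

The estimates are linked as in a Fenwick tree \cite{Fen94}. Let $P$ be the least power of two that is at least $\log D+\log\log n$. Let $w(j)$ be the largest power of two that divides both $j$ and $P$, so that $w(0)=P$. The error allowed in $g_j$ is $E_j=8^{-w(j)}\Delta_j$. The protocol is given in Figure~\ref{fig:protocol}.

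\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{
Set $j=0$, $a_0=0$, $g_0=f(0)$, $lo=0$, $hi=U$, and $\rho_v=0$ for all $v$. Use $\delta=1/\log^2n$ in Lemma~\ref{lem:count}. While $hi-lo>1$:
\begin{enumerate}
\item Let $x=(lo+hi)/2$. Count the items between $a_j$ and $x$ by Lemma~\ref{lem:count}, with $A=4\Delta_j$ and $\eps=1/32$. The root sets $y=g_j\pm\tilde N$, with the plus sign if $x\ge a_j$.
\item The root broadcasts whether $y<-\Delta_j/4$, or $y>\Delta_j/4$, or neither. In the first case set $lo=x$, and in the second set $hi=x$.
\item In the third case, increment $j$, and abort if $\Delta_j<1/2$. Set $a_j=x$ and $i=j-w(j)$.
\begin{enumerate}
\item If $w(j)<P$, count the items between $a_i$ and $a_j$ by Lemma~\ref{lem:count}, with $A=2\Delta_i$ and $\eps=16^{-w(j)}/4$. Set $g_j=g_i\pm\tilde N$, with the plus sign if $a_j\ge a_i$.
\item If $w(j)=P$, apply Lemma~\ref{lem:round} with $b=5P+3$ to
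\[y_v=\rho_v+\mathbf 1[\text{item of }v<a_j]-\mathbf 1[\text{item of }v<a_i].\]
This gives new values $\rho_v$. Set $g_j=g_i+Y$.
\end{enumerate}
\end{enumerate}
Output $lo$.}}
\caption{The selection protocol}\label{fig:protocol}
\end{figure}

\begin{theorem}\label{thm:upper}
On every network of diameter $D$, there is a protocol which finds the median with probability $1-o(1)$ and sends $O(\log n\cdot\log(\log D+\log\log n))$ bits over each link.
\end{theorem}
\begin{proof}
Each iteration halves $hi-lo$ or $\Delta_j$, so there are $O(\log n)$ iterations. With probability $1-o(1)$ all uses of Lemma~\ref{lem:count} succeed, and we assume that they do. We show by induction that
\[f(lo)<0<f(hi),\qquad|f(a_j)|\le\Delta_j,\qquad|g_j-f(a_j)|\le E_j.\]
When $P$ divides $j$, we show moreover that $f(a_j)-g_j=\sum_v\rho_v$ and $\sum_v|\rho_v|\le E_j$. All of this holds initially.

In Step 1, let $N$ be the true count, and let $f^\circ=f(a_j)\pm\min(N,4\Delta_j)$. Then $f^\circ$ has the sign of $f(x)$, and it equals $f(x)$ whenever $|f^\circ|<3\Delta_j$. Also $|y-f^\circ|\le E_j+\Delta_j/8\le\Delta_j/4$. So the first two cases of Step 2 are correct. In the third case $|f(x)|\le\Delta_j/2$, so $x$ is a valid choice of $a_{j+1}$. Since $|f(x)|\ge1/2$, the protocol does not abort.

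In Step 3, at most $2\Delta_i$ items lie between $a_i$ and $a_j$. In case (a), the count has error at most $\eps A=E_j/2$. Since $w(i)\ge2w(j)$, we also have $E_i\le4^{-w(j)}E_j\le E_j/2$, as needed. In case (b), $\sum_vy_v=f(a_j)-g_i$ and $\sum_v|y_v|\le E_i+2\Delta_i\le3\cdot2^P\Delta_j$. Since $D\le2^P$, Lemma~\ref{lem:round} gives
\[\sum_v|\rho_v|\le2^{-5P-2}\cdot2^P\cdot3\cdot2^P\Delta_j\le E_j.\]
This completes the induction, so the output is the median.

For the communication, note that $\sum_v|\rho_v|\le n$ holds even if a count fails, so Lemma~\ref{lem:round} always applies. Steps 1 and 2 cost $O(\log\log\log n)=O(\log P)$ bits per link, and Step 3 costs $O(w(j)+\log P)$. Each power of two up to $P$ contributes $O(\log n)$ to $\sum_jw(j)$. The total is therefore $O(\log n\log P)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section, $L=\log n$.

\subsection{Token Protocols}

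We first pass to a sequential model. Players $0,\dots,d$ stand on a line, and edge $e$ joins players $e$ and $e+1$. A single token starts at player $0$. Its holder passes it to a neighbor, together with a self-delimiting string. The direction and the string are functions of the holder's input, the shared randomness, and what the holder has seen.

A \emph{round} ends when the token returns to player $0$. She announces the last round by a special string, and then gives the output. Let $\Pi_e$ be the sequence of strings that cross edge $e$, let $|\Pi_e|$ be its total length, and let $\Pi_e^r$ be the part sent in the first $r$ rounds. Merging consecutive players gives another token protocol, after adding one announcement.

\begin{lemma}\label{lem:token}
Partition a network into layers $V_0,V_1,\dots$, so that links between different layers join consecutive layers, and at most two links join any two layers. Every protocol for the median yields a token protocol, with one player per layer, that is correct with probability $0.99$. On every input, $\E|\Pi_e|=O(1+b_e)$, where $b_e$ is the expected number of bits sent between $V_e$ and $V_{e+1}$ under one fixed scheduler.
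\end{lemma}
\begin{proof}
Each player simulates its layer, delivers internal messages at once, and holds the others. The token first sweeps to the right end, starting every node. After that, a holder who has messages for its right neighbor sends all of them with the token. Any other holder passes the token left, along with all its messages for the left neighbor, if there are any.

No player to the right of the token holds a message. So the execution is over when player $0$ has the token and nothing to send. Crossings of an edge alternate in direction, and every rightward crossing after the first carries an original message. Hence the encoding costs a constant factor. Finally, repeat $O(1)$ times and take the majority.
\end{proof}

From now on, all conditional laws and entropies are also conditioned on the shared random string, which we omit from the notation. The next lemma is the usual splicing property of crossing sequences \cite{Hen65}.

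\begin{lemma}\label{lem:rect}
Suppose that the players' inputs are independent. Cut the line into blocks at edges $0=e_1<\dots<e_q$. Conditioned on $\Pi^r_{e_1},\dots,\Pi^r_{e_q}$, the blocks have independent inputs, and the law of each block's input is determined by the sequences at its ends. The same holds if we also condition on the order of these crossings, except that the law may then depend on the order of the crossings at the block's ends.
\end{lemma}
\begin{proof}
A block answers each arrival of the token by sending it out at one end, and the token next arrives at that same end. Call the block's input \emph{consistent} if, when fed the prescribed incoming strings, it produces exactly the prescribed outgoing strings (in the prescribed order, if one is given). An execution that produces the prescribed sequences has all blocks consistent. Conversely, if all blocks are consistent, induction on the crossings shows that the execution produces these sequences. So we are conditioning on a product set.
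\end{proof}

We will also apply Lemma~\ref{lem:rect} at a random round. This is valid when the event that the round equals $r$ is determined by the conditioned crossings up to round $r$, together with inputs on which we also condition.

\subsection{The Hard Distribution}

Let $d$ be a power of two with $2^{(\log L)^2}/8\le d\le n^{1/10}$. Let $B$ be the least power of two that is at least $L^2$, and put
\[Q=B^2,\qquad T=\Big\lfloor\frac{L}{2\log Q}\Big\rfloor,\qquad u_t=Q^{T-t},\qquad\mu=dB.\]
For $1\le i\le d$, the \emph{weight} $\mu_i$ of player $i$ is the largest power of two dividing $i$. These weights sum to at most $d(\log d+1)\le\mu/2$. Player $0$ receives the remaining weight $\mu_0\ge\mu/2$, so that $\sum_i\mu_i=\mu$.

A \emph{vertex} of depth $t\le T$ is a string $v\in\{0,\dots,Q-1\}^t$, and a \emph{leaf} is a vertex of depth $T$. Write $v_{\le s}$ for a prefix, and let $\val(v)=\sum_{s=1}^tv_su_s$. Leaves are ordered by $\val$. A vertex is \emph{good} if all its digits are less than $Q-B$.

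For every vertex $v$ of depth $t<T$, player $i$ draws $N_i(v)$ uniformly from $\{0,\dots,\mu_iu_t/B-1\}$. The numbers at depth $t$ form the player's \emph{table} of depth $t$. Player $0$ also draws $k$ uniformly from $\{0,\dots,\mu u_0-1\}$. All draws are independent, and the input $X_i$ consists of the draws of player $i$. For $v$ of depth $t$, let
\[S_i(v)=\sum_{s=0}^{t-1}N_i(v_{\le s}),\qquad F_i(v)=\mu_i\val(v)+S_i(v),\qquad F=\sum_iF_i.\]

We now turn these inputs into items. If $x$ is a good leaf, then
\[0\le F_i(x_{\le s+1})-F_i(x_{\le s})\le\mu_iu_{s+1}(Q-B-1)+\mu_iBu_{s+1}=\mu_i(u_s-u_{s+1}).\]
Summing gives $0\le F_i(x)-F_i(x_{\le t})\le\mu_i(u_t-1)$. Distinct siblings of depth $t$ have values of $F_i$ at least $\mu_iu_t$ apart. Hence $F_i(x')\ge F_i(x)+\mu_i$ for good leaves $x<x'$, and $F_i(x)\le\mu_iu_0-\mu_i$.

We can therefore give player $i$ a multiset of $\mu_iu_0$ \emph{basic} items, each a good leaf or $-\infty$, so that exactly $F_i(x)$ of them are smaller than $x$ for every good leaf $x$. Each good leaf occurs at least $\mu_i$ times. There are $\mu u_0\le n/5$ basic items in all.

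Player $0$ also holds $\lceil n/2\rceil-k-1$ copies of $-\infty$ and $k+1$ copies of $+\infty$. The remaining items, at least $n/4$ of them, are \emph{spare}: they equal $+\infty$ and may be placed anywhere. The median is then the $(k+1)$-st smallest basic item. We have used at most $Q^T+2\le U$ values.

Define a leaf $z$ digit by digit. Start with $k_0=k$, and for $t<T$ write
\begin{equation}\label{eq:path}
\Big(k_t-\sum_iN_i(z_{\le t})\Big)\bmod\mu u_t\;=\;z_{t+1}\cdot\mu u_{t+1}+k_{t+1},\qquad0\le k_{t+1}<\mu u_{t+1}.
\end{equation}
Note that $z_{\le t}$ and $k_t$ depend only on $k$ and on the tables of depth less than $t$.

\begin{lemma}\label{lem:path}
If $z_{\le t}$ is good, then
\begin{equation}\label{eq:res}
0\le k-F(z_{\le t})<\mu u_t.
\end{equation}
The leaf $z$ is good with probability at least $1-1/L$, and in that case it is the median.
\end{lemma}
\begin{proof}
If the bracket in (\ref{eq:path}) is negative, it is still larger than $-\mu Bu_{t+1}$, and so $z_{t+1}\ge Q-B$. Thus no reduction occurs along a good prefix, and $k_t=k-F(z_{\le t})$. This proves (\ref{eq:res}). For fixed tables, $k\mapsto(z,k_T)$ is a bijection, so $z$ is uniform. It fails to be good with probability at most $TB/Q\le1/L$. If it is good, then $F(z)$ basic items are smaller than $z$, at least $\mu$ are equal to $z$, and $F(z)\le k<F(z)+\mu$.
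\end{proof}

Fix a token protocol that finds the median with probability $0.99$ on this distribution. Let
\[c_e=\E|\Pi_e|,\qquad c=c_0+\frac1d\sum_{e=0}^{d-1}c_e.\]
We will show that $c=\Omega(L\log\log d)$. So we may assume that $c\le L^{3/2}$.

\subsection{What Is Known at Each Stage}

We measure time by what player $0$ knows. Let $\theta=L^{-4}$. For a vertex $v$ of depth $t$, let
\[p_r(v)=\Pr[z_{\le t}=v\mid X_0,\Pi_0^r].\]
Say that $v$ is \emph{reached} if $p_r(v)\ge\theta$ for some $r\ge0$, and let $\tau(v)$ be the first such $r$. If $v$ is not reached, let $\tau(v)$ be the last round. Put $\tau_t=\tau(z_{\le t})$. A prefix is at least as likely as its extensions, so $0=\tau_0\le\tau_1\le\cdots$.

For $0\le s<T$, \emph{stage} $s$ consists of the rounds $r$ with $\tau_{s-1}<r\le\tau_s$, where stage $0$ is empty. Let $M_e^s$ consist of the digit $z_{s+1}$ and the strings that cross edge $e$ in stage $s$. Thus $M_e^{\le s}=(M_e^0,\dots,M_e^s)$ contains $z_{\le s+1}$ and $\Pi_e^{\tau_s}$. Let $M_e=M_e^{\le T-1}$. Finally, let $\mathcal E$ be the event that $z$ is good and reached. On this event, every prefix of $z$ is good and reached as well.

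\begin{lemma}\label{lem:stage}
The following hold.
\begin{enumerate}
\item[(a)] For $v$ of depth $t$, the value $p_r(v)$ depends on $X_0$ only through $k$ and the tables of depth less than $t$.
\item[(b)] The expected number of reached vertices of depth $t$ is at most $1/\theta$.
\item[(c)] $\Pr[\mathcal E]\ge0.98$.
\item[(d)] For $e<e'$, the variable $M_{e'}^{\le s}$ is a function of $M_e^{\le s}$ and the inputs to the right of $e$. Also, $M_e^{\le s}$ is a function of $M_{e'}^{\le s}$ and the inputs to the left of $e'$.
\item[(e)] $\Ent(M_e)=O(c_e+L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because, by Lemma~\ref{lem:rect}, the conditional law of the other inputs depends only on $\Pi_0^r$. For (b), conditioning at round $\tau(v)$ gives $\Pr[z_{\le t}=v]\ge\theta\Pr[v\text{ is reached}]$, and we sum over $v$.

For (c), the output is determined by the final view of player $0$. So the probability that it equals $z$ while having conditional probability less than $\theta$ is at most $\theta$. Hence $\mathcal E$ fails with probability at most $1/L+0.01+\theta$.

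For (d), simulate the players on the side whose inputs are given. In the first case, the division into stages is read from $M_e^{\le s}$. In the second case, the simulation includes player $0$, whose view and $z_{\le s}$ determine $\tau_0,\dots,\tau_s$. For (e), encode $M_e$ by a prefix of $\Pi_e$, at most $T$ separators, and the $T\log Q\le L$ bits of $z$.
\end{proof}

A \emph{window} $(a,b]$, where $0\le a<b\le d-1$, is the set of players $a+1,\dots,b$. Its length is $b-a$, and its ends are the edges $a$ and $b$. For a window $V$, write $S_V=\sum_{i\in V}S_i$ and $\mu_V=\sum_{i\in V}\mu_i$. Our scales are
\[K_h=Q^{2\cdot12^h},\qquad0\le h\le h^*,\]
where $h^*$ is the largest integer with $K_{h^*}\le d$. Since $\log Q=O(\log L)=O(\sqrt{\log d})$, we have $h^*=\Omega(\log\log d)$.

In the next three lemmas, $K=K_h$ for some $h<h^*$, and $\lambda_t=\mu u_t/K^3$. Note that $K\ge B^4\ge L^8$. All $o(\cdot)$ terms are uniform in $h$, $t$, and the window.

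By (\ref{eq:res}), the prefix $z_{\le t}$ only determines the total count to within $\mu u_t$. We first show that, by the end of stage $t$, most short windows have revealed their own counts $K^3$ times more precisely.

\begin{lemma}\label{lem:margin}
Let $t<T$. For every window $V=(a,b]$ of length $\ell'=d/K^{12}$, there is a function $\hat S_V$ of $M_a^{\le t}$ and $M_b^{\le t}$ such that
\[\sum_V\Pr\big[\mathcal E\text{ and }|\hat S_V-S_V(z_{\le t})|>\lambda_t\big]=o(d).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rect}, the sequences at the ends of $V$ determine a law for the inputs of $V$, and hence for $S_V(v)$, for any vertex $v$. Choose a most likely interval of length $\lambda_t$ under this law. Let $\hat S_V$ be the midpoint of the interval chosen for $v=z_{\le t}$ and the sequences up to round $\tau_t$.

Fix a residue modulo $\ell'$, and cut the line at edge $0$ and at all edges in this residue class. The windows $V$ whose ends are in the class are among the blocks, and there are at most $K^{12}$ of them. Fix a good vertex $v$ of depth $t$. Condition on $X_0$ and on the sequences at the cuts up to round $\tau(v)$, for an outcome in which $v$ is reached. The blocks are then independent. Let $q$ be the conditional probability that $z_{\le t}=v$, and let $\eta_V=1-\mathcal Q(S_V(v);\lambda_t)$ be the conditional probability that $S_V(v)$ misses its interval.

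By (\ref{eq:res}), the event $z_{\le t}=v$ confines $\sum_iS_i(v)$ to a fixed interval of length $K^3\lambda_t$. So Proposition~\ref{prop:KR} gives $q^2\sum_V\eta_V\le C^2K^6$. The conditional expected number of windows $V$ for which $z_{\le t}=v$ and $S_V(v)$ misses its interval is thus at most
\[\min\Big(K^{12}q,\ \frac{C^2K^6}{q^2}\Big)\le(K^{12})^{2/3}(C^2K^6)^{1/3}=O(K^{10}).\]
Averaging over the conditioning and summing over $v$ with Lemma~\ref{lem:stage}(b) gives $O(K^{10}/\theta)$. Summing over the $\ell'$ residues gives $O(d/(\theta K^2))=o(d)$.
\end{proof}

Next we show that, at the same moment, the draws one level further down the path are still almost uniform.

\begin{lemma}\label{lem:fresh}
Let $V=(a,b]$ be a window with $a\ge1$ and $c_a,c_b\le L^2$. Let $j\in V$, and suppose that $u_{t+1}\ge K^3$. Let $Z$ be the table of player $j$ of depth $t+1$, and let $X^-$ consist of all draws other than $Z$. For $w$ of depth $t+1$, divide the range of $N_j(w)$ into $K$ equal intervals, and let $Y(w)$ be the index of the one containing $N_j(w)$. Then
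\[\Ent\big(Y(z_{\le t+1})\mid X^-,M_a^{\le t},M_b^{\le t}\big)\ge(1-o(1))\log K.\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the ordered list of the crossings of edges $0$, $a$, and $b$ up to round $\tau_t$. The vertex $z_{\le t+1}$ is a function of $X^-$, and $M_a^{\le t},M_b^{\le t}$ are functions of $(X^-,\Gamma)$. So it suffices to bound the entropy given $(X^-,\Gamma)$.

By Lemma~\ref{lem:rect}, the conditional law of $Z$ is determined by $\Gamma$ and the other draws in $V$. Let $\kappa(w)\in[0,\log K]$ be $\log K$ minus the entropy of $Y(w)$ under this law. We must show that $\E\,\kappa(z_{\le t+1})=o(\log K)$. The $Y(w)$ are independent and uniform, so subadditivity of entropy gives
\begin{equation}\label{eq:kappa}
\E\sum_w\kappa(w)\le\Inf(Z;\Gamma\mid X^-)=O(L^2).
\end{equation}
The last step holds because, given $X^-$, the list $\Gamma$ is a function of the ordered list of all crossings of $a$ and $b$.

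It remains to show that $z_{t+1}$ is hard to predict at round $\tau_t$. Let $Z_0$ be the table of player $0$ of depth $t$, and let $X_0^-$ be the rest of her input. For $v$ of depth $t$, let $\delta_r(v)$ be the Kullback--Leibler divergence, from the uniform law, of the law of $N_0(v)$ given $(X_0^-,\Pi_0^r)$. By convexity, this is a non-negative submartingale in $r$. It starts at $0$, and its final values satisfy
\[\sum_v\E\,\delta_\infty(v)\le\Inf(Z_0;\Pi_0\mid X_0^-)=O(L^2).\]
Let $\sigma(v)$ be the first $r$ with $\delta_r(v)\ge1/L$. Doob's maximal inequality gives $\sum_v\Pr[\sigma(v)<\infty]=O(L^3)$.

Only the strings that player $0$ sends restrict her input. Hence the event $\sigma(v)=r$ is determined by $(X_0,\Pi_0^{r-1})$. If $z_{\le t}=v$ and $\sigma(v)=r\le\tau_t$, then $p_{r-1}(v)<\theta$. Therefore
\begin{equation}\label{eq:early}
\Pr[\sigma(z_{\le t})\le\tau_t]\le\sum_v\sum_{r\ge1}\E\big[p_{r-1}(v)\,\mathbf 1[\sigma(v)=r,\ p_{r-1}(v)<\theta]\big]\le\theta\cdot O(L^3)=o(1).
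\end{equation}

Now condition on $\Gamma$ and on all draws other than $Z_0$. This fixes $v=z_{\le t}$, the number $k_t$, and the function $\kappa$. By Lemmas~\ref{lem:rect} and~\ref{lem:stage}(a), the conditional law of $N_0(v)$ is the one that defines $\delta_{\tau_t}(v)$. By (\ref{eq:early}) and Pinsker's inequality, its expected total variation distance from uniform is $o(1)$.

If $N_0(v)$ were uniform on its $\mu_0Bu_{t+1}$ values, then by (\ref{eq:path}) each value of $z_{t+1}$ would have probability at most $\mu/(\mu_0B)\le2/B$. Together with (\ref{eq:kappa}), this gives
\[\E\,\kappa(z_{\le t+1})\le\frac2B\,\E\sum_w\kappa(w)+o(1)\log K=O(1)+o(\log K)=o(\log K).\qedhere\]
\end{proof}

\subsection{Entropy Across Scales}

For a window $W=(a,b]$, let $X_{\overline W}$ denote the inputs outside $W$, and define
\[\psi_s(W)=\Ent\big(M_a^s\mid X_{\overline W},M_a^{<s},M_b^{<s}\big),\qquad\phi_s(W)=\Ent\big(M_b^s\mid X_{\overline W},M_a^{\le s},M_b^{<s}\big).\]
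By the chain rule, $\sum_s(\psi_s(W)+\phi_s(W))=\Ent(M_a,M_b\mid X_{\overline W})$.

Let $\ell_h=d/K_h$ and $y_h=\ell_0+\dots+\ell_{h-1}$. Let $\mathcal W_h$ be the set of windows $(a,b]$ of length $\ell_h$ with $a\ge y_h$ and $b\le d-1-y_h$. There are $(1-o(1))d$ of them. Our potential is
\[\Lambda_h=\frac1d\sum_{W\in\mathcal W_h}\sum_s\big(\psi_s(W)+\phi_s(W)\big).\]
It is non-negative, and Lemma~\ref{lem:stage}(e) gives $\Lambda_0=O(c+L)$.

\begin{lemma}\label{lem:scale}
For every $h<h^*$, we have $\Lambda_h\ge\Lambda_{h+1}+L/36$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_h$ and $\ell'=\ell_{h+1}$. For $W=(a,b]\in\mathcal W_h$, put $a'=a+\ell'$ and $b'=b-\ell'$. The \emph{margins} of $W$ are $W_1=(a,a']$ and $W_2=(b',b]$. Exactly one player $j\in W$ is a multiple of $\ell$, and it has weight $\mu_j\ge\ell$. Call $W$ \emph{typical} if
\[j\in(a',b'],\qquad\mu_{W_1},\mu_{W_2}\le\mu/K^3,\qquad c_{a'},c_{b'}\le L^2.\]
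The first condition fails for at most $2\ell'K$ windows. The weights of all windows of length $\ell'$ sum to at most $\ell'\mu$, so the second fails for at most $2\ell'K^3$. The third fails for at most $2dc/L^2$. Hence $(1-o(1))d$ windows are typical.

Let $m$ be the integer with $Q^m=K^3$. A \emph{slice} consists of the stages $t+1,\dots,t+m$, where $t\ge0$ is a multiple of $m$ and $t+m<T$. Since $m\log Q\le L/40$ and $T\log Q\ge L/3$, there are at least $T/(2m)$ slices.

Fix a typical $W$ and a slice. We have $u_{t+1}\ge K^3$, so we may define $Z$ and $Y=Y(z_{\le t+1})$ as in Lemma~\ref{lem:fresh}, for the player $j$ and the window $(a',b']$. Let
\[\mathcal A_s=\big(X_{\overline W},M_a^{<s},M_b^{<s}\big),\qquad\mathcal C=\big(\text{the draws in }(a',b']\text{ other than }Z,\ M_{a'}^{\le t},\ M_{b'}^{\le t}\big).\]

\emph{Comparing $W$ with its margins.} For a stage $s$ in the slice,
\begin{align*}
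\psi_s(W)+\phi_s(W)&\ge\Ent(M_a^s,M_b^s\mid\mathcal A_s,\mathcal C)\\
&=\Inf(Y;M_a^s,M_b^s\mid\mathcal A_s,\mathcal C)+\Ent(M_a^s\mid\mathcal A_s,\mathcal C,Y)+\Ent(M_b^s\mid\mathcal A_s,\mathcal C,Y,M_a^s).
\end{align*}
By Lemma~\ref{lem:stage}(d), the tuple $(\mathcal A_s,\mathcal C,Y)$ is a function of $(X_{\overline{W_1}},M_a^{<s},M_{a'}^{<s})$. Here we use that $t<s$, that $j\notin W_1$, and that $M_a^{\le t}$ contains $z_{\le t+1}$. In the same way, $(\mathcal A_s,\mathcal C,Y,M_a^s)$ is a function of $(X_{\overline{W_2}},M_{b'}^{\le s},M_b^{<s})$. Conditioning on more can only reduce entropy, so
\begin{equation}\label{eq:compare}
\psi_s(W)+\phi_s(W)\ge\psi_s(W_1)+\phi_s(W_2)+\Inf(Y;M_a^s,M_b^s\mid\mathcal A_s,\mathcal C).
\end{equation}
If we omit $\mathcal C$ and $Y$, the same argument proves (\ref{eq:compare}) without its last term for every $W\in\mathcal W_h$ and every stage.

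Summed over the slice, the last terms of (\ref{eq:compare}) equal
\begin{equation}\label{eq:gain}
\Ent(Y\mid\mathcal A_{t+1},\mathcal C)-\Ent(Y\mid\mathcal A_{t+m+1},\mathcal C).
\end{equation}

\emph{Before the slice.} By Lemma~\ref{lem:stage}(d), the pair $(\mathcal A_{t+1},\mathcal C)$ is a function of $(X^-,M_{a'}^{\le t},M_{b'}^{\le t})$. So by Lemma~\ref{lem:fresh}, the first entropy in (\ref{eq:gain}) is at least $(1-o(1))\log K$.

\emph{After the slice.} The pair $(\mathcal A_{t+m+1},\mathcal C)$ determines $k$, the vertex $v=z_{\le t+m}$, all draws outside the margins other than $Z$, and the estimates $\hat S_{W_1},\hat S_{W_2}$ of Lemma~\ref{lem:margin}. Suppose that $\mathcal E$ holds and that both estimates have error at most $\lambda_t$. Let $\eps_W$ be the probability that this fails.

By (\ref{eq:res}), the value $F(v)$ is within $\mu u_{t+m}=\lambda_t$ of $k$. The only unknown terms in $F(v)$ are $N_j(z_{\le t+1})$, $S_{W_1}(v)$, and $S_{W_2}(v)$. For $i=1,2$,
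\[0\le S_{W_i}(v)-S_{W_i}(z_{\le t})\le\mu_{W_i}\sum_{s\ge t}\frac{u_s}{B}\le\mu_{W_i}u_t\le\lambda_t.\]
So we know $N_j(z_{\le t+1})$ to within $5\lambda_t$. Each of the $K$ intervals that define $Y$ has length
\[\frac{\mu_ju_{t+1}}{BK}\ge\frac{d\,u_t}{B^3K^2}=\frac{\mu u_t}{B^4K^2}\ge\lambda_t.\]
This leaves $O(1)$ candidates for $Y$. By Fano's inequality, the second entropy in (\ref{eq:gain}) is at most $O(1)+\eps_W\log K$.

\emph{Summing up.} Lemmas~\ref{lem:stage}(c) and~\ref{lem:margin} give $\sum_W\eps_W\le(0.02+o(1))d$. So for each slice, the sum of (\ref{eq:gain}) over the typical windows is at least $(d/2)\log K$. Every window in $\mathcal W_{h+1}$ is the left margin of one window in $\mathcal W_h$, and the right margin of one window in $\mathcal W_h$. Summing (\ref{eq:compare}) over all windows and stages therefore yields
\[\Lambda_h-\Lambda_{h+1}\ge\frac{T}{2m}\cdot\frac{\log K}{2}=\frac{T\log Q}{12}\ge\frac{L}{36}.\qedhere\]
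\end{proof}

\begin{theorem}\label{thm:lower}
For $2^{(\log\log n)^2}\le D\le n$, there is an $n$-node tree of diameter at most $D$ on which every protocol for the median has max-communication $\Omega(\log n\log\log D)$. On the $n$-node path and ring, every protocol has total communication $\Omega(n\log n\log\log n)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:scale}, we have $h^*L/36\le\Lambda_0=O(c+L)$. Since $h^*=\Omega(\log\log d)$ tends to infinity with $n$, it follows that
\begin{equation}\label{eq:main}
c=\Omega(L\log\log d).
\end{equation}

For the first claim, let $d$ be the largest power of two that is at most $\min(D-2,n^{1/10})$. Then $\log\log d=\Omega(\log\log D)$. Give the spare items to player $0$. Represent each player by a star with one node per item, and join the centers of the stars in a path. This tree has diameter at most $d+2\le D$. A protocol with max-communication $b$ gives $c=O(b+1)$ by Lemma~\ref{lem:token}, and the claim follows from (\ref{eq:main}).

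For the second claim, it suffices to treat the ring, since a protocol for the path also runs on the ring. Let $d$ be the largest power of two that is at most $n^{1/10}$. Fold the ring into a line of layers with at most two nodes each, and apply Lemma~\ref{lem:token}. Place the items of players $0,\dots,d$ along this line in order, separated by runs of spare items. The run after player $0$ has length $\Omega(n)$, and each of the other $d-1$ runs has length $\Omega(n/d)$.

Suppose that the expected total communication is at most $b$. Then, on the hard distribution, the expected lengths of all crossing sequences sum to $O(b+n)$. In each run, choose the edge with the smallest expected length, and merge the layers between consecutive chosen edges. The resulting protocol for $d+1$ players has $c_0=O(1+b/n)$ and $\sum_ec_e=O(d(1+b/n))$. So $c=O(1+b/n)$, and (\ref{eq:main}) gives $b=\Omega(n\log n\log\log n)$.
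\end{proof}

\end{document}
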